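# A short proof of the $C^1$ weak Palis conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Crovisier's theorem that every diffeomorphism of a compact manifold can be $C^1$-approximated by a Morse–Smale diffeomorphism or by one with a transverse homoclinic point. The proof uses neither central models nor the connecting lemma for pseudo-orbits. They are replaced by a counting argument and one explicit perturbation.

## 1. Introduction

Let $M$ be a compact manifold without boundary. A diffeomorphism is *Morse–Smale* if it is Kupka–Smale and its non-wandering set is finite. A *homoclinic point* is a point of $W^s(O)\cap W^u(O)\setminus O$, where $O$ is a hyperbolic periodic orbit. An arbitrarily small perturbation makes any homoclinic point transverse.

**Theorem 1** (Crovisier [C2]). *Every $f\in\mathrm{Diff}^1(M)$ can be $C^1$-approximated by a Morse–Smale diffeomorphism or by a diffeomorphism with a transverse homoclinic point.*

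**Previous work.** Palis conjectured this statement. It was proved on surfaces by Pujals and Sambarino [PS], in dimension three by Bonatti, Gan and Wen [BGW], and in all dimensions by Crovisier [C2].

The proof in [C2] starts from Wen's theorem on minimally non-hyperbolic sets [W2]. It builds a *central model* from a plaque family and applies Conley theory to it. Three cases then arise. The case of a chain-recurrent central segment uses the connecting lemma for pseudo-orbits [BC1] and the approximation of chain-transitive sets by periodic orbits [C1]. Trapping strips are treated separately in the non-orientable and orientable cases, and the latter needs the theorem of [BGW] on twisted returns. The later treatments known to me, [C3], [C4, §9.10] and [XZ] for flows, also rest on central models.

**What is new.** The proof below uses none of these ingredients. Call a nonempty compact invariant set $K$ *neutral* if:

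- it contains no periodic point;
- it has a dominated splitting $E^s\oplus E^c\oplus E^u$ with $\dim E^c=1$, where $E^s$ and $E^u$ may be zero;
- $\int\log\|Df|_{E^c}\|\,d\mu=0$ for every invariant probability $\mu$ on $K$.

The new contribution is an elementary proof of the following statement, which has no genericity hypothesis.

**Theorem 2.** *Let $K$ be a neutral set of $f\in \mathrm{Diff}^1(M)$ that is the Hausdorff limit of periodic orbits $O_k$ of $f$. For every neighbourhood $\mathcal U$ of $f$ and every large $k$, there is $g\in\mathcal U$ for which $O_k$ is a hyperbolic periodic orbit with a transverse homoclinic point.*

Its proof has two steps. A counting argument shows that $O_k$ has two close points whose displacement is mostly along $E^u$, after possibly reversing time (§4). We then leave $O_k$ along $E^u$ and, at each iterate, move slightly towards *the point of $O_k$ that is currently nearest* (§5). Since the centre is neutral, the distance to $O_k$ decays geometrically. Moves made at distant times therefore occur at different scales and do not interfere.

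The reduction of Theorem 1 to neutral sets (§3) is due in substance to Wen [W2] and Crovisier [C3, Theorem 1]. We prove it here, including the case of Liao's selecting lemma that it needs. The alternative in §4, between a central curve and a strong displacement, is in the spirit of Bonatti and Crovisier [BC2]. The use of closest returns to create homoclinic points comes from [BGW], and the idea of spreading a perturbation over many iterates is Pugh's.

## 2. Quoted results

Write $m(A)=\|A^{-1}\|^{-1}$. An invariant splitting $E\oplus F$ is *$N$-dominated* if $\|Df^N|_{E_x}\|\le\frac12 m(Df^N|_{F_x})$ for all $x$. Dominated splittings of constant dimensions are continuous, and extend to closures and to nearby invariant sets [BDV, Appendix B].

Besides textbook hyperbolic theory, we quote four classical results. They are used only in §3.

**(A) Kupka–Smale theorem and Pugh's closing lemma** [P]. A generic $f\in\mathrm{Diff}^1(M)$ is Kupka–Smale, its periodic points are dense in its non-wandering set, and each of its minimal sets is a Hausdorff limit of periodic orbits. (The last assertion is also a special case of [ABC, Theorem 3.8].)

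**(B) Hayashi's connecting lemma** [H, WX]. Let $O$ be a hyperbolic periodic orbit. Suppose that $x_i\to x\in W^u_{loc}(O)\setminus O$ and $f^{n_i}(x_i)\to y\in W^s_{loc}(O)\setminus O$, with $n_i\ge0$. Then $f$ is a $C^1$-limit of diffeomorphisms with a homoclinic point.

**(C) Domination far from tangencies** (Wen [W1], [W2, Lemmas 3.3, 3.4]; see also [C3, Corollary 1.1]). Suppose that $f$ is not a $C^1$-limit of diffeomorphisms with a homoclinic tangency. Then there are $N,\nu\ge1$, $C>0$ and $\sigma\in(0,1)$ with the following property. Every hyperbolic periodic orbit $O$ has an $N$-dominated splitting $E^s\oplus E^c\oplus E^u$ with $\dim E^c\le1$, such that
$$\prod_{j=0}^{\lfloor |O|/\nu\rfloor-1}\big\|Df^\nu|_{E^s(f^{j\nu}x)}\big\|\le C\sigma^{|O|}\qquad(x\in O).$$
The same estimate holds for $E^u$ and $f^{-1}$.

**(D) Liao–Gan shadowing lemma** [G, Theorem 1.1]. Let $K$ be a compact invariant set of a diffeomorphism $G$, with a continuous invariant splitting $E\oplus F$ satisfying $\|DG|_{E_x}\|\le e^{-2b}m(DG|_{F_x})$, where $b>0$. An orbit segment $y,\dots,G^ny$ in $K$, with $n\ge1$, is a *string* if for $1\le k\le n$,
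$$\sum_{i=0}^{k-1}\log\|DG|_{E(G^iy)}\|\le-bk,\qquad \sum_{i=n-k}^{n-1}\log m(DG|_{F(G^iy)})\ge bk .$$
For every $\eta>0$, every periodic pseudo-orbit made of strings with small enough jumps is $\eta$-shadowed by a periodic orbit.

We use (D) through its usual consequence: *if $E,F\ne0$, $K$ has no periodic point, and such pseudo-orbits exist with arbitrarily small jumps, then $G$ has a homoclinic point.*

Indeed, the shadowing orbits accumulate on $K$, so there are infinitely many. A periodic point shadowing the start of a string satisfies the first inequality along its whole future and the second along its whole past, with $b/2$ in place of $b$. Such points have stable and unstable manifolds of uniform size, so two nearby ones are homoclinically related (see [W2, Lemma 3.8]).

## 3. Reduction to Theorem 2

**Lemma 3** (after Liao). *Suppose that $f$ has no homoclinic point. Let $K$ be an infinite minimal set with a dominated splitting $E\oplus F$, where $E\neq0$ and $F$ may be zero. If $\int\log\|Df^\nu|_E\|\,d\mu<0$ for some $\nu\geq 1$ and some invariant probability $\mu$ on $K$, then $E$ is uniformly contracted.*

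*Proof.* By subadditivity we may replace $\nu$ by a multiple, so that $G=f^\nu$ satisfies $\|DG|_E\|\le\frac12m(DG|_F)$. Put $\varphi=\log\|DG|_E\|$.

The set $K$ is a finite union of $G$-minimal sets, cyclically permuted by $f$. One of them, $K'$, carries a $G$-ergodic measure with $\int\varphi<-2b$, for some $0<b<\frac13\log2$. Suppose that $E$ is not uniformly contracted. Then $K'$ also carries a $G$-ergodic measure with $\int\varphi\ge0$.

Let $T_k=\sum_{i<k}(\varphi+2b)\circ G^i$ on $K'$. The points with $T_k\to+\infty$ form a nonempty invariant set, so they are dense. There is also an orbit with $T_k\to-\infty$. Starting it at the last maximum of $T_k$ gives a point with $T_k<0$ for all $k\ge1$. In particular, the compact set
$$P=\{x\in K':T_k(x)\le0\text{ for all }k\ge1\}$$
is nonempty.

If $F=0$, a small ball around a point $x\in P$ is exponentially contracted. Since $x$ is recurrent, it is attracted by a periodic orbit, which is impossible in $K$. So $F\ne0$.

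*Claim. For every $x\in P$ and $\delta>0$, some string starts $\delta$-close to $x$ and ends $\delta$-close to $P$.*

Choose $\ell$ so that every point with $T_1,\dots,T_\ell\le0$ is $\delta$-close to $P$. By minimality, there is $R$ such that every point of $K'$ enters the nonempty open set $V=\{T_1,\dots,T_\ell<0\}$ within $R$ iterates. Put $B=(R+1)\max|\varphi+2b|$. Choose a point $y$, $\delta$-close to $x$, such that $T_k(y)\to+\infty$ and $T_k(y)\le bk$ for all $k\le B/b$.

Let $n_0$ be the first time with $T_{n_0}(y)>0$. Take $j\in[n_0,n_0+R]$ with $G^jy\in V$, and let $n\ge1$ maximize $T_k(y)$ over $0\le k\le j$. For $k\le n$ we have $T_k(y)\le B$, and hence $T_k(y)\le bk$. This is the first string inequality. The second follows from $T_n(y)\ge T_{n-k}(y)$ and $\log m(DG|_F)\ge\varphi+3b$. Since $G^jy\in V$, the time $n$ also maximizes $T_k(y)$ over $k\le j+\ell$. So $G^ny$ is $\delta$-close to $P$, which proves the claim.

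Apply the claim repeatedly. By compactness, two of the successive points of $P$ are $\delta$-close. This gives a periodic pseudo-orbit of strings with jumps at most $3\delta$. By (D), $f$ has a homoclinic point, a contradiction. ∎

**Proof of Theorem 1, assuming Theorem 2.** Suppose that Theorem 1 fails. Then some nonempty open set $\mathcal U\subset\mathrm{Diff}^1(M)$ contains no Morse–Smale diffeomorphism and no diffeomorphism with a homoclinic point. Take $f\in\mathcal U$ as in (A). It has infinitely many periodic orbits, since otherwise it would be Morse–Smale.

Let $K$ be a minimal subset of a Hausdorff limit of distinct periodic orbits. Suppose that $K$ is a periodic orbit. The other periodic orbits that approach $K$ must enter and leave an isolating neighbourhood of it. They therefore accumulate on both $W^s_{loc}(K)\setminus K$ and $W^u_{loc}(K)\setminus K$, and (B) gives a contradiction. So $K$ is infinite.

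By (A), $K$ is the limit of periodic orbits $O_k$, and necessarily $|O_k|\to\infty$. Pass to a subsequence along which the splittings in (C) have constant dimensions and the uniform measures on $O_k$ converge to a measure $\mu$. The splitting $E^s\oplus E^c\oplus E^u$ extends to $K$.

Take logarithms in (C), average over $x\in O_k$, and let $k\to\infty$. If $E^s\neq0$, this gives $\int\log\|Df^\nu|_{E^s}\|\,d\mu<0$. By Lemma 3, $E^s$ is uniformly contracted on $K$. Symmetrically, $E^u$ is uniformly expanded.

The set $K$ is not hyperbolic. Otherwise infinitely many $O_k$ would lie in one hyperbolic set, and two of them would be homoclinically related. Hence $\dim E^c=1$.

If some invariant measure on $K$ had negative central exponent, then by domination Lemma 3 would apply to $E^s\oplus E^c$, making $K$ hyperbolic. A positive central exponent is excluded in the same way, using $f^{-1}$. Thus $K$ is neutral, and Theorem 2 contradicts the choice of $\mathcal U$. ∎

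## 4. Close points with a strong displacement

From now on, $f$, $K$ and $O_k$ are as in Theorem 2. After discarding finitely many $O_k$, the splitting extends to the compact set $\Lambda=K\cup\bigcup_kO_k$. Put $a(x)=\|Df|_{E^c_x}\|$ and $E^{cs}=E^s\oplus E^c$.

By neutrality, the Birkhoff averages of $\log a$ tend to $0$ uniformly on $K$. By domination, $E^s$ is then uniformly contracted and $E^u$ uniformly expanded on $K$. Discarding more orbits, we may assume this on $\Lambda$.

### The norm

The cocycle $Df/a$ uniformly contracts $E^s$ and expands $E^u$. Take adapted norms for it on these two bundles, keep the Riemannian norm on $E^c$, and set
$$\|v\|=\|v^s\|+\|v^c\|+\|v^u\|.$$
It will matter that this is a sum. For some $\lambda\in(0,1)$ we have
$$\|Df\,v\|\le a(x)\|v\|\quad(v\in E_x^{cs}),\qquad \|Df\,v\|\ge\lambda^{-1}a(x)\|v\|\quad(v\in E_x^u),\tag{1}$$
and the symmetric inequalities hold for $f^{-1}$. Extend the norm continuously to $TM$. Let $d$ be the associated length metric, and let $L>1$ bound $\|Df^{\pm1}\|$.

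Write $x+v$ for $\exp_xv$, write $x+v+u$ for $\exp_x(v+u)$, and write $y-x$ for $\exp_x^{-1}y$. Identify the tangent spaces at nearby points of $\Lambda$ by parallel transport of each of the three bundles, followed by projection onto the corresponding bundle. This preserves the splitting and changes norms by a factor tending to $1$ as the points approach each other.

For $x,x'\in\Lambda$ at distance $O(t)$ and vectors of length $O(t)$, uniform continuity gives, as $t\to0$,
$$\begin{aligned}
d(x+v,\,x+v')&=\|v-v'\|+o(t),\\
d(x+v+u,\,x'+v'+u)&=d(x+v,\,x'+v')+o(t),\\
f^{\pm1}(x+v)&=f^{\pm1}(x)+Df^{\pm1}v+o(t).
\end{aligned}\tag{2}$$
An equality of points up to $o(t)$ means that their distance is $o(t)$. All local computations below use only these rules.

### A counting argument

**Lemma 4.** *There are points $x_i\ne y_i$ of $\Lambda$, converging to a common point $x$, such that the direction of $y_i-x_i$ converges to a line other than $E^c_x$.*

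*Proof.* Suppose not. We first show that $\Lambda$ is locally ordered like a subset of a line.

Let $\tau$ be a $C^1$ function near $x\in\Lambda$ whose differential does not vanish on $E^c_x$. By assumption, $\tau$ is bi-Lipschitz on a neighbourhood of $x$ in $\Lambda$, and so orders that neighbourhood. If $\tau'$ is another such function, then
$$\frac{\tau'(y)-\tau'(z)}{\tau(y)-\tau(z)}$$
has a nonzero limit as $y\neq z$ tend to $x$ in $\Lambda$. The two orders therefore agree near $x$, up to reversal. This applies in particular to $\tau'=\tau''\circ f$, where $\tau''$ is such a function at $f(x)$.

Cover $\Lambda$ by finitely many of these charts. By compactness, there are $r,C>0$ with the following properties. If $d(x,y)\le r$, the set $[x,y]$ of points of $\Lambda$ between $x$ and $y$ is well defined and has diameter at most $C\,d(x,y)$. If $d(x,y)\le r/L$, then $f([x,y])=[fx,fy]$.

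Since $|O_k|\to\infty$, we can choose among the $O_k$ orbits $Q_1,Q_2,\dots$ with $|Q_{i+1}|>2|Q_i|$, all meeting one very small ball. Let $X=Q_1\cup\dots\cup Q_n$, with $n\ge2$. A *gap* is a pair $x\ne y$ in $X$ with $d(x,y)\le r$ and $[x,y]\cap X=\{x,y\}$. It is *long* if $d(x,y)>r/L$. Then:

- each point belongs to at most two gaps;
- the image of a gap that is not long is a gap;
- the number of long gaps is bounded independently of $n$, because in each chart they give disjoint open intervals whose lengths are bounded below.

Ordering the points of $X$ near the small ball, we see that each $Q_i$ is joined by a gap to some $Q_j$ with $j\ne i$. If no forward iterate of this gap were long, its iterates would give
$$\operatorname{lcm}(|Q_i|,|Q_j|)>2\min(|Q_i|,|Q_j|)$$
distinct gaps joining $Q_i$ to $Q_j$. This contradicts the first property. So every $Q_i$ contains an endpoint of a long gap, which contradicts the third property for large $n$. ∎

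Fix $\theta\in(\lambda,1)$. For $p\in O_k$, call a nonzero vector $\xi\in E^u_p$ *crowded* if
$$d(p+\xi,\,O_k)\le\theta\|\xi\|.$$

**Lemma 5.** *After possibly replacing $f$ by $f^{-1}$, every $O_k$ with $k$ large has a shortest crowded vector, and its length $\delta_k$ tends to $0$.*

*Proof.* Reversing time if necessary, assume that the limit line in Lemma 4 has a nonzero $E^u$-component. After applying a fixed iterate of $f$, the vectors $y_i-x_i$ lie, for large $i$, in the cone
$$\mathcal C=\{v:\|v^{cs}\|\le\lambda\|v^u\|\}.$$
The points of each $O_k$ are isolated in $\Lambda$. So the pairs $x_i,y_i$ eventually avoid any given $O_k$, and their entire orbits approach $K$ as $i\to\infty$.

Fix a small $t>0$. By (1) and (2), a $t$-close pair with displacement in $\mathcal C$ is mapped to a pair with displacement in $\mathcal C$. Since $E^u$ is uniformly expanded, the pair cannot stay $t$-close forever. Take the first iterate of $(x_i,y_i)$ at distance at least $t$, and pass to a limit in $i$. We get $x,y\in K$ with $t\le d(x,y)\le Lt$ and $y-x\in\mathcal C$.

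For $\xi=(y-x)^u$, we have
$$d(x+\xi,y)\le\lambda\|\xi\|+o(t)<\theta\|\xi\|.$$
This strict inequality persists when $x,y$ are replaced by nearby points of $O_k$. So every $O_k$ with $k$ large has a crowded vector of length at most $2Lt$. A shortest one exists: since $O_k$ is finite and $\theta<1$, its crowded vectors form a closed set bounded away from zero. ∎

## 5. Proof of Theorem 2

Fix a small $\varepsilon$ with $0<\varepsilon<(1-\lambda)/3$. The letters $C,c$ denote positive constants **independent of $\varepsilon$, of $k$ and of the time $n$**. The notation $o(\cdot)$ refers to $k\to\infty$ with $\varepsilon$ fixed, and is uniform in $n$.

Take $k$ large, and write $O=O_k$ and $\delta=\delta_k$. Let $\xi\in E^u_p$ be a shortest crowded vector, so that $\|\xi\|=\delta$. We construct a diffeomorphism, $C\varepsilon$-close to $f$, for which $O$ has a homoclinic point.

We need two preliminary estimates. First, put $A=2\sup_{j\ge0}\|Df^{-j}|_{E^u}\|$. Then
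$$d(q+\zeta,O)\ge c\|\zeta\|\qquad\text{for }q\in O,\ \zeta\in E^u_q,\ \|\zeta\|\le A\delta.\tag{3}$$
Indeed, fix $j$ with $\|Df^{-j}|_{E^u}\|<1/A$. The vector $Df^{-j}\zeta$ is too short to be crowded. Applying the bi-Lipschitz map $f^j$ gives (3).

Second, choose $N$ so that the Birkhoff sums $S_j$ of $\log a$ satisfy $S_N<N\varepsilon/8$ on $K$, and hence on $O$. The function $\chi=\exp\big(\frac1N\sum_{j=0}^{N-1}S_j\big)$ is continuous and positive on $\Lambda$, does not depend on $k$, and satisfies
$$a(q)\,\chi(fq)=e^{S_N(q)/N}\chi(q)\le e^{\varepsilon/8}\chi(q)\qquad(q\in O).\tag{4}$$

### Step 1. Move towards the nearest point

Start at $x_0=p+\xi$. Given $x_n$, let $q_n$ be a point of $O$ nearest to $x_n$, and write
$$x_n=q_n+v_n+w_n,\qquad v_n\in E^{cs}_{q_n},\quad w_n\in E^u_{q_n}.$$
Drop the unstable component, shrink, and iterate:
$$x_{n+1}=f(q_n)+(1-\varepsilon)Df\,v_n.$$
Put
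$$z_n=q_n+v_n,\qquad s_n=\|v_n\|,\qquad D_n=\|v_n\|+\|w_n\|,\qquad a_n=a(q_n).$$

The vector $\xi$ is crowded, and $q_{n+1}$ is at least as close to $x_{n+1}$ as $f(q_n)$ is. With (1), this gives
$$D_0\le(\theta+o(1))\delta,\qquad D_{n+1}\le(1-\varepsilon/2)\,a_ns_n.\tag{5}$$
By (4) and the continuity of $\chi$, it follows that $\chi(q_{n+1})s_{n+1}\le e^{-\varepsilon/4}\chi(q_n)s_n$. Hence
$$s_{n+j}\le C_\varepsilon e^{-\varepsilon j/4}s_n\qquad(n,j\ge0),\tag{6}$$
where $C_\varepsilon=\max\chi/\min\chi$. These estimates are proved together by induction. They keep all lengths below $LC_\varepsilon\delta=o(1)$, so the errors in (2) are uniform in $n$.

We claim that $s_n>0$ and
$$D_n\le Cs_n,\qquad d(z_n,O)\ge(1-o(1))s_n.\tag{7}$$
The second inequality follows from the first, because the norm is a sum:
$$d(z_n,O)\ge d(x_n,O)-d(x_n,z_n)=D_n-\|w_n\|+o(D_n)=s_n+o(D_n).$$

For $n=0$, we have $z_0=p+(\xi-w_0)+o(\delta)$. By (5), $c\delta\le\|\xi-w_0\|\le2\delta$. So (3) gives $s_0\ge c\delta$, which proves (7) for $n=0$.

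Now assume (7) at time $n$. The point
$$f^{-1}(q_{n+1})=q_n+(1-\varepsilon)v_n-Df^{-1}(v_{n+1}+w_{n+1})+o(s_n)$$
belongs to $O$, and $\|Df^{-1}w_{n+1}\|\le\lambda s_n$ by (1) and (5). Measuring the distance from this point to $z_n$, we obtain
$$(1-o(1))s_n\le\varepsilon s_n+Ls_{n+1}+\lambda s_n.$$
Therefore
$$s_{n+1}\ge\frac{1-\lambda}{2L}\,s_n\ge\frac{1-\lambda}{2L^2}\,D_{n+1}.$$
This proves (7) at time $n+1$, with a constant independent of $n$.

Since $O$ is finite and $s_n\to0$, we have $q_{n+1}=f(q_n)$ and $w_{n+1}=0$ for all large $n$.

### Step 2. Compensate for the dropped components

Define $u_n\in E^u_{q_n}$, for $n\ge0$, by setting $u_n=0$ for large $n$ and
$$u_n=Df^{-1}(u_{n+1}-w_{n+1}).$$
Backward induction gives
$$\|u_n\|\le\lambda s_n.\tag{8}$$
Indeed, (8) at time $n+1$ implies $\|u_{n+1}-w_{n+1}\|\le D_{n+1}$, and then (1) and (5) give (8) at time $n$.

For $n\ge0$, put
$$y_n=q_n+v_n+u_n.$$
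By (7) and (8), $d(y_n,O)\ge(1-\lambda-o(1))s_n$. The point $y_{n+1}$ is obtained by translating $x_{n+1}$ by $u_{n+1}-w_{n+1}=Df\,u_n$. Hence
$$f^{-1}(y_{n+1})=q_n+(1-\varepsilon)v_n+u_n+o(s_n).$$

In the same way, $y_0=p+\xi'+o(\delta)$, where $\xi'=\xi+u_0-w_0\in E^u_p$. Since $\|u_0-w_0\|\le D_0$, (5) gives $c\delta\le\|\xi'\|\le2\delta$. For $n<0$, put
$$q_n=f^n(p),\qquad u_n=Df^n\xi',\qquad s_n=\|u_n\|,\qquad y_n=q_n+u_n.$$
For these $n$, estimate (3) applies to $u_n$, and $d(y_n,f^{-1}y_{n+1})=o(s_n)$.

We now have a sequence $(y_n)_{n\in\mathbb Z}$, with $s_n\to0$ as $|n|\to\infty$, such that
$$cs_n\le d(y_n,O)\le2s_n,\qquad d(y_n,f^{-1}y_{n+1})\le2\varepsilon s_n.\tag{9}$$

### Step 3. The points $y_n$ are separated

We show that there is $\rho>0$, independent of $\varepsilon$, such that for large $k$,
$$d(y_m,y_n)\ge\rho\max(s_m,s_n)\qquad(m\ne n).\tag{10}$$

Suppose that (10) fails for some $m<n$. If $\rho$ is small, (9) gives $C^{-1}\le s_m/s_n\le C$.

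The sequence $(y_j)$ is an $o(1)$-pseudo-orbit lying $o(1)$-close to $K$, and $K$ has no periodic point. So $n-m\to\infty$ as $k\to\infty$. If $0\le m<n$, then (6) gives $s_n=o(s_m)$. If $m<n<0$, the expansion of $E^u$ gives $s_m=o(s_n)$. Both are impossible.

Thus $m<0\le n$. At least one of $|m|$ and $n$ is large, so one of $s_m,s_n$ is $o(\delta)$. Since they are comparable, both are $o(\delta)$.

Put $\zeta=u_m-u_n\in E^u_{q_m}$, so that $\|\zeta\|=o(\delta)$. Translating $y_m$ and $y_n$ by $-u_n$ gives
$$d(q_m+\zeta,\,z_n)\le C\rho s_n.$$
Since $q_m\in O$, (7) implies $\|\zeta\|\ge(1-C\rho)s_n$. Now apply $f$. Using (1) and $a(q_m)=a_n+o(1)$, we get
$$\|Df\,\zeta\|\ge\lambda^{-1}(1-C\rho)\,a_ns_n,\qquad d\big(f(q_m)+Df\,\zeta,\ f(q_n)\big)\le(1+C\rho)\,a_ns_n.$$
Choose $\rho$ so small that $\lambda(1+C\rho)<\theta(1-C\rho)$. Then $Df\,\zeta$ is a crowded vector of length $o(\delta)$. This contradicts the definition of $\delta$ and proves (10).

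### Step 4. Perturb

In a tiny ball around each $q\in O$, use a bump function to interpolate between $f$ and the map
$$q+v\longmapsto f(q)+Df\big((1-\varepsilon)v^{cs}+v^u\big),$$
as in Franks' lemma [F]. We obtain a diffeomorphism $f_1$, $C\varepsilon$-close to $f$ in the $C^1$ topology, that is given by this formula near $O$.

The orbit $O$ is hyperbolic for $f_1$. Indeed, $E^u$ is still expanded. By (1) and (4), the derivative along $E^{cs}$ over one period has norm at most $\big((1-\varepsilon)e^{\varepsilon/8}\big)^{|O|}<1$.

Put $y_n'=f_1^{-1}(y_{n+1})$. Since $f_1=f$ on $O$, we have $d(f_1^{-1}y,f^{-1}y)\le C\varepsilon\,d(y,O)$ for all $y$. So (9) gives
$$d(y_n,y_n')\le C\varepsilon s_n.$$
Moreover, $y_n'=y_n$ for all but finitely many $n$. For large positive $n$, this holds because $u_n=0$, $q_{n+1}=f(q_n)$ and $v_{n+1}=(1-\varepsilon)Df\,v_n$. For large negative $n$, it holds because $u_{n+1}=Df\,u_n\in E^u$.

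By (9) and (10), with $\rho$ small, the closed balls $B_n$ of centre $y_n$ and radius $\rho s_n/3$ are pairwise disjoint and miss $O$. For each of the finitely many $n$ with $y'_n\ne y_n$, move $y_n$ to $y'_n$ by a translation cut off by a bump function in $B_n$. Since the balls are disjoint, this defines a diffeomorphism $h$ that is $C\varepsilon/\rho$-close to the identity in the $C^1$ topology.

Let $g=f_1\circ h$. Then $g=f_1$ near $O$, and $g(y_n)=y_{n+1}$ for every $n\in\mathbb Z$. By (9), $y_0\notin O$ and its orbit converges to $O$ in both time directions. So $y_0$ is a homoclinic point of $O$.

The constants $C$ and $\rho$ do not depend on $\varepsilon$. Hence $g\in\mathcal U$ if $\varepsilon$ is chosen small and then $k$ large. A last arbitrarily small perturbation, supported away from $O$, makes the homoclinic point transverse. This proves Theorem 2, and with it Theorem 1. ∎
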